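\documentclass{llncs}
\usepackage{amsmath,amssymb}

\def\BBA {{\sc Budgeted Base Activation}}
\def\KM  {$k$-{\sc Median}}
\def\WM  {{\sc Knapsack Median}}
\def\SC  {{\sc Set-Cover}}
\def\BB  {{\cal B}}
\def\eps {\epsilon}
\def\sav {\mathrm{sav}}
\def\exc {\mathrm{exc}}

\begin{document}

\title{Approximating $k$-median and base activation \\ problems within an exact budget}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
How many facilities must a polynomial time algorithm open in order to serve $n$ clients
at least as cheaply as the best $k$ facilities do?
For non-metric {\KM} the best known answer is $(1+2\ln(n/k))k$, due to Young,
while {\SC} hardness rules out only about $k\ln(n/k)$. We close this gap of $2$.
The question is a special case of the {\BBA} problem, in which the elements of a valuated matroid
belong to weighted facilities, and we seek a base of cost at most a given budget
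that activates facilities of small total weight.
We give ratio $\ln\theta+\ln\ln\theta+O(1)$ for this problem, where the parameter $\theta$
does not depend on the size of the costs and is at most $n/k$ for unit weights.
This is optimal up to the second order term, and it applies also to {\KM} with hard capacities or outliers.
The algorithm is the potential and payment greedy of Nutov and Shalom,
run on a potential that sums $O(\log\theta)$ Lagrangian relaxations.
Without capacities we obtain the harmonic bounds of {\SC} up to an additive $\eps$:
ratio $H(n/k)+\eps$ for {\KM}, and $H(\Delta)+\eps$ for weighted facilities,
where $\Delta$ is the largest number of clients that a facility can serve.
\end{abstract}

\section{Introduction} \label{s:intro}

Let $F$ be a set of {\bf facilities} with non-negative integer {\bf weights} $f_i$,
and let $E$ be a set of elements, partitioned into sets $E_i$, $i \in F$.
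Let $\BB$ be a family of subsets of $E$ of a common size $n \geq 1$, called {\bf bases},
where each base $B$ has a non-negative integer {\bf cost} $c(B)$.
The set of facilities {\bf activated} by $B$ is $F(B)=\{i:B \cap E_i \neq \emptyset\}$,
and the {\bf weight of $B$} is $f(F(B))=\sum_{i \in F(B)} f_i$.
The reader may think of an element as a connection of a client to a facility,
and of a base as a way to serve all clients. We make two assumptions.

\medskip \noindent
{\bf Exchange Assumption.}
{\em For any $B,B' \in \BB$ and $e \in B \setminus B'$ there is $e' \in B' \setminus B$ such that
$B-e+e'$ and $B'+e-e'$ are bases and $c(B-e+e')+c(B'+e-e') \leq c(B)+c(B')$.}

\medskip \noindent
{\bf Oracle Assumption.}
{\em In polynomial time one can test whether a set is a base, compute its cost,
and find a base minimizing $c(B)+\sum_{e \in B}p_e$ for given prices $p \in \mathbb{Q}_+^E$.}

\medskip

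The first assumption says that $c$ is a {\em valuated matroid} \cite{DW,Mu}.
It continues to hold when linear prices are added to $c$. We study the following problem.

\begin{center} \fbox{\begin{minipage}{0.96\textwidth} \noindent
\underline{\BBA} \\
Input: \ Facilities, bases and costs as above, and integers $K \geq 1$ and $b$
such that some base $B^*$ has weight at most $K$ and cost at most $b$. \\
Output: A base of cost at most $b$ and of small weight.
\end{minipage}} \end{center}

An algorithm has {\bf ratio} $\alpha$ if it runs in polynomial time and returns a base of cost at most $b$
and weight at most $\alpha K$. Thus the weight is approximated, but the budget is met exactly.
The budget need not be known. Since the output can be checked, binary search on $b$ gives a base of weight at most $\alpha K$
that costs no more than any base of weight at most $K$.

Let $f_{\max}=\max_i f_i$. We assume that $f_{\max} \leq K$,
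since discarding the bases that activate a heavier facility preserves both assumptions.
Let $\Delta=\max\{|B \cap E_i|:B \in \BB, i \in F\}$.
Borrowing a term from \cite{NS}, we define the {\bf slope} of the instance by
$$
\theta=\max\left\{1,\ \min\{\Delta,\ n f_{\max}/K\}\right\} \ .
$$
The slope does not involve the values of the costs.
In contrast, if the problem is treated as a submodular covering problem \cite{Wo,BKP},
then the ratio grows with the logarithm of the largest cost. Our general result is as follows.

\begin{theorem} \label{t:main}
{\BBA} admits ratio $\rho(\theta)=2+\ln\theta+\ln(4\log_2\theta+10)$.
\end{theorem}

The proof follows the approach of Nutov and Shalom \cite{NS} to activation edge-cover problems,
which builds on the relative greedy algorithms for {\sc Steiner Tree} \cite{RZ}.
They greedily minimize a payment plus a potential, where the potential is the price of a simple completion of the current solution.
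They also set aside a part of the objective that has to be paid in any case, so that the greedy choices compete only for the rest.
We set aside the budget $b$, and our potential bounds the weight that is still needed to remove the excess over $b$.

Here are some problems that fit the framework.

\paragraph{{\KM} and {\WM}} \ \\
There are $n$ clients and distances $d_{ij} \in \mathbb{Z}_+ \cup \{\infty\}$, which need not be metric.
The cost of a set $A$ of facilities is $\sum_j \min_{i \in A} d_{ij}$.
{\WM} seeks a cheapest set of weight at most $K$, and {\KM} is the case of unit weights and $K=k \leq n$.
Here $E_i$ consists of the pairs $(i,j)$ with $d_{ij}<\infty$.
A base has one pair for each client, and its cost is the sum of their distances.
Then $\Delta$ is the largest number of clients at finite distance from a facility.

\paragraph{{\sc Capacitated} {\KM} and {\WM}} \ \\
Now facility $i$ can be opened once and can serve at most $u_i \leq n$ clients.
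Let $E_i$ consist of $u_i$ slots. A set of $n$ slots is a base if the clients can be matched to it at finite cost,
and $c(B)$ is the cost of a cheapest such matching.
To verify the Exchange Assumption, take cheapest matchings for $B$ and $B'$.
A slot $e \in B \setminus B'$ starts an alternating path, which ends in a slot $e' \in B' \setminus B$.
Switching the two matchings along this path preserves their total cost.
The version in which $m$ clients (outliers) may stay unserved is obtained
by adding a facility of weight $0$ and capacity $m$ at distance $0$ from all clients.

\paragraph{\sc Budgeted Label Spanning Tree} \ \\
Each edge of a graph on $n+1$ nodes has a cost and a label, and the labels have weights.
We seek a spanning tree of cost at most $b$ whose labels have small total weight.
The facilities are the labels and the bases are the spanning trees.

\begin{corollary} \label{c:main}
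Each of these problems admits ratio $\rho(\Delta)$, and ratio $\rho(n/k)$ when the weights are in $\{0,1\}$ and $K=k \leq n$.
No capacity is violated.
\end{corollary}

Let us compare this with what is known for {\KM}.
Lin and Vitter \cite{LV} obtained cost within $1+\eps$ of the optimum with $O(\eps^{-1}k\log n)$ facilities,
and Young \cite{Y00} reduced the number of facilities to $O(k\log(n/\eps))$.
Chrobak, Kenyon, Noga, and Young \cite{CKNY} removed the loss in the cost and got ratio $O(\log n)$.
The best ratio we know of is $1+2\ln(n/k)$, due to Young \cite{Y25}.
It is within a factor of $2$ of the classic bounds for {\SC}.
For hard capacities we know of no earlier ratio that is independent of the distances and logarithmic.

On the negative side, {\SC} is the case $d_{ij} \in \{0,\infty\}$, $b=0$.
It is also the metric case $d_{ij} \in \{1,3\}$, $b=n$.
For all large constants $D$, it is NP-hard to approximate {\SC} with sets of size at most $D$
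within $\ln D-O(\ln\ln D)$ \cite{Tr}, and such instances have $n/k \leq D$.
Hence Theorem~\ref{t:main} determines the best ratio as $\ln\theta \pm O(\ln\ln\theta)$, unless P$=$NP.

Without capacities we can remove the $\ln\ln\theta$ term.
Let $H(m)=1+1/2+\cdots+1/m$ and $H(0)=0$, and extend $H$ linearly between consecutive integers.

\begin{theorem} \label{t:med}
For every fixed $\eps>0$, {\WM} admits ratio $H(\Delta)+\eps$ and {\KM} admits ratio $H(n/k)+\eps$.
Moreover, for {\KM} one can find in polynomial time a set of at most $kH(n/k)+O(k^{3/4})$ facilities
whose cost is at most the optimal value of the standard LP relaxation.
\end{theorem}

The function $1+\ln x-H(x)$ increases for $x \geq 1$ and exceeds $0.19$ at $x=2$.
So for $n \geq 2k$, Theorem~\ref{t:med} gives ratio below $1+\ln(n/k)$.
Table~\ref{tbl} compares the bounds.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|} \hline
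$\theta=n/k$                                 & $2$  & $10$ & $100$ & $10^3$ & $10^4$ & $10^6$ \\ \hline
$1+2\ln\theta$ \ (\cite{Y25}, no capacities) & 2.39 & 5.61 & 10.21 & 14.82  & 19.42  & 28.63  \\ \hline
$\rho(\theta)$ \ (with capacities)           & 5.33 & 7.45 & 10.20 & 12.82  & 15.36  & 20.31  \\ \hline
$H(\theta)$ \ (no capacities)                & 1.50 & 2.93 & 5.19  & 7.49   & 9.79   & 14.39  \\ \hline
\end{tabular}
\end{center}
\caption{Ratios for {\KM}, rounded to two decimals. The last row omits the additive $\eps$.}
\label{tbl} \vspace*{-0.5cm}
\end{table}

All our algorithms are deterministic, but we do not match the fast running time of \cite{Y25}.
We also do not know whether the $\ln\ln\theta$ term can be avoided when there are capacities.

Several of our tools are known.
Capping distances and finishing with nearest facilities appear in Young's algorithm \cite{Y25},
and paying for a small excess in cost by a greedily added facility appears in \cite{CKNY}.
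Sums of truncated submodular functions are used in \cite{KMGG},
a walk between two Lagrangian optimal trees in \cite{RG},
and the harmonic potential is standard for {\SC}, cf. \cite{GLL}.
Two observations are new. For Theorem~\ref{t:main}, a window of $O(\log\theta)$ Lagrange multipliers,
fixed in advance, suffices to meet the budget exactly.
For Theorem~\ref{t:med}, a short greedy phase yields savings proportional to
the total fluctuation of the distances that remain to be rounded.

Section~\ref{s:greedy} states the form of the greedy algorithm that we need.
Section~\ref{s:main} derives Theorem~\ref{t:main} from it, and Section~\ref{s:med} proves Theorem~\ref{t:med}.

\section{The {\sc Multi-Potential Covering} problem} \label{s:greedy}

We write $x^+=\max\{x,0\}$. A set function $g$ is {\bf decreasing} if $g(A) \geq g(A')$ whenever $A \subseteq A'$.
It is {\bf supermodular} if $g(A+i)+g(A+i') \leq g(A)+g(A+i+i')$ for all $A$ and all distinct $i,i' \notin A$.
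The following is a special case of the {\sc Generalized Min-Covering} problem of \cite{NS}.

\begin{center} \fbox{\begin{minipage}{0.96\textwidth} \noindent
\underline{\sc Multi-Potential Covering} \\
Input: \ Weights $f$ on $F$, numbers $K>0$ and $b$, coefficients $\alpha_1,\ldots,\alpha_s>0$,
and decreasing supermodular functions $g_1,\ldots,g_s$ on the subsets of $F$,
such that some $A^*$ has $f(A^*) \leq K$ and $g_t(A^*) \leq b$ for all $t$. \\
Output: $A \subseteq F$ minimizing $f(A)+\nu(A)$, where $\nu(A)=\sum_t \alpha_t(g_t(A)-b)^+$.
\end{minipage}} \end{center}

Here $f$ is the {\bf payment} and $\nu$ is the {\bf potential}.
If $\nu(A+i)<\nu(A)$, then the {\bf density} of $i$ is $f_i/(\nu(A)-\nu(A+i))$.
The {\sc Greedy Algorithm} starts from $A=\emptyset$ and adds a facility of minimum density as long as $\nu(A)>K$.
The next bound is essentially that of \cite{NS}; we include the short proof.

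\begin{theorem} \label{t:greedy}
If $\nu(\emptyset) \leq \eta K$ with $\eta \geq 1$, then the {\sc Greedy Algorithm} returns a set $A$ with
$f(A)+\nu(A) \leq (1+\ln\eta)K$.
\end{theorem}
\begin{proof}
Fix $A$ and $t$, and let $h=(g_t(A)-b)^+$.
The numbers $r_i=g_t(A)-g_t(A+i)$ are non-negative, and by supermodularity
$$
\sum_{i \in A^*} r_i \geq g_t(A)-g_t(A \cup A^*) \geq g_t(A)-b \ .
$$
Adding $i$ decreases $h$ by $\min\{r_i,h\}$, and these decreases sum to at least $h$ over $i \in A^*$.
Summing over $t$ gives $\sum_{i \in A^*}(\nu(A)-\nu(A+i)) \geq \nu(A)$.
Thus while $\nu(A)>K$ there is a facility of density at most $K/\nu(A)$.
This is at most $\min\{1,K/x\}$ for every $0<x \leq \nu(A)$.
So the final set $A$ satisfies $f(A) \leq \int_{\nu(A)}^{\nu(\emptyset)} \min\{1,K/x\}\,dx$.
Since $\nu(A) \leq K$ at the end,
$$
f(A)+\nu(A) \leq \int_0^{\eta K} \min\{1,K/x\}\,dx=(1+\ln\eta)K \ .
$$
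\qed
\end{proof}

\section{Algorithm for valuated matroids (Theorem~\ref{t:main})} \label{s:main}

Given a set $A$ of open facilities, we let a base use the other facilities too, for a penalty per element.
For a base $B$ and a {\bf multiplier} $L>0$ define
$$
p_A(B)=\sum_{i \in F \setminus A} f_i\,|B \cap E_i| \ , \qquad
g(A,L)=\min_{B \in \BB}\ \big(c(B)+L\,p_A(B)\big) \ .
$$
The weight of $B$ is at most $f(A)+p_A(B)$.
The difference $p_\emptyset(B)-p_A(B)$ is at most $\Delta f(A)$ and at most $nf_{\max}$. Hence
\begin{equation} \label{e:slope}
p_\emptyset(B)-p_A(B) \leq \theta \max\{K,f(A)\} \ .
\end{equation}

By Lagrangian duality, every base within the budget has $p_A(B) \geq (g(A,L)-b)/L$ for all $L$.
The natural potential is the supremum of these bounds, but it need not be supermodular.
We replace it by a sum over a few multipliers, and the greedy algorithm charges only for the logarithm of their number.
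The next lemma is known, cf. \cite{Mu}.

\begin{lemma} \label{l:super}
For every $L>0$ the function $A \mapsto g(A,L)$ is decreasing and supermodular.
\end{lemma}
\begin{proof}
Monotonicity is clear. For $X \subseteq E$ let $G(X)$ be the minimum of cost plus price over all bases,
when each $e \in E_i \setminus X$ has price $Lf_i$ and the elements of $X$ are free.
Then $g(A,L)=G(\bigcup_{i \in A}E_i)$, so it suffices to show that $G$ is supermodular.

Fix distinct $e_1,e_2 \notin X$ and let $\pi_1,\pi_2$ be their prices.
Let $w$ denote cost plus price when $X+e_1+e_2$ is free.
Let $B$ attain $G(X+e_1+e_2)$ and let $B'$ attain $G(X)$, so that
$$
G(X+e_1+e_2)+G(X)=w(B)+w(B')+\pi_1[e_1 \in B']+\pi_2[e_2 \in B'] \ .
$$
If $e_1 \notin B \setminus B'$, then use $B$ to bound $G(X+e_2)$ and $B'$ to bound $G(X+e_1)$.
The sum is $w(B)+\pi_1[e_1 \in B]+w(B')+\pi_2[e_2 \in B']$, which is at most the displayed quantity.
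The case $e_2 \notin B \setminus B'$ is symmetric.
Otherwise $e_1,e_2 \in B \setminus B'$, and we apply the Exchange Assumption to $e_1$.
The base $B-e_1+e'$ avoids $e_1$, and the base $B'+e_1-e'$ avoids $e_2$.
Thus $G(X+e_2)+G(X+e_1) \leq w(B)+w(B')$.
\qed
\end{proof}

We now choose the multipliers. Costs are integers, so we may replace $b$ by $b+1/2$.
Since $p_\emptyset(B^*) \leq nK$, we then have $g(\emptyset,L) \leq b$ for $L=1/(2nK)$.
If $g(\emptyset,b+1) \leq b$, then the base attaining this value has weight $0$ and cost at most $b$, and we return it.
Otherwise, $O(\log(nK(b+1)))$ doublings find $L_0$ with
\begin{equation} \label{e:L0}
g(\emptyset,L_0) \leq b < g(\emptyset,2L_0) \ .
\end{equation}
Let $s=\lceil 2\log_2\theta \rceil+4$ and $L_t=2^tL_0$ for $t=0,\ldots,s$. The potential is
$$
\nu(A)=\sum_{t=1}^s \frac{2\,(g(A,L_t)-b)^+}{L_t} \ .
$$
Put $T=1+\ln(2s\theta)$.

\begin{lemma} \label{l:bounds}
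$\nu(\emptyset) \leq 2s\theta K$ and $\theta T \leq 2^{s-1}-1$.
\end{lemma}
\begin{proof}
Applying (\ref{e:slope}) with $A=F(B^*)$ gives $p_\emptyset(B^*) \leq \theta K$.
Thus $g(\emptyset,L) \leq b+L\theta K$ for all $L$, which implies the first bound.
Next, $s \leq 2\log_2\theta+5 \leq 5\theta$, so $T \leq 1+\ln 10+2\ln\theta \leq 4\theta$.
Hence $\theta T \leq 4\theta^2 \leq 8\theta^2-1 \leq 2^{s-1}-1$.
\qed
\end{proof}

The main step is to show that the potential pays for a completion that meets the budget exactly.

\begin{lemma} \label{l:complete}
Given $A$ with $f(A) \leq TK$, one can find in polynomial time a base $B$ with
$c(B) \leq b$ and $p_A(B) \leq \nu(A)+K$.
\end{lemma}
\begin{proof}
Write $p=p_A$. For $t=0,\ldots,s$ let $B_t$ attain $g(A,L_t)$, and let $h_t=(g(A,L_t)-b)^+$.
Then
\begin{equation} \label{e:h}
c(B_t)+L_t\,p(B_t) \leq b+h_t \ ,
\end{equation}
and $2h_t/L_t \leq \nu(A)$ for $t \geq 1$.
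By (\ref{e:L0}), $c(B_0) \leq g(A,L_0) \leq g(\emptyset,L_0) \leq b$. There are two cases.

\medskip \noindent
{\em Case 1: $c(B_s) \leq b$.} We return $B_s$. By (\ref{e:slope}) and (\ref{e:L0}),
$$
c(B_s)+L_1\,p(B_s) \geq g(\emptyset,L_1)-L_1\theta TK > b-L_1\theta TK \ .
$$
Subtracting this from (\ref{e:h}) gives $(L_s-L_1)\,p(B_s) \leq h_s+L_1\theta TK$.
We have $L_s-L_1 \geq L_s/2$, and $L_s-L_1=(2^{s-1}-1)L_1 \geq \theta TL_1$ by Lemma~\ref{l:bounds}.
Therefore $p(B_s) \leq 2h_s/L_s+K \leq \nu(A)+K$.

\medskip \noindent
{\em Case 2: $c(B_s)>b$.} There is $t \geq 1$ with $c(B_{t-1}) \leq b<c(B_t)$.
Let $w=c+L_{t-1}\,p$, so $B_{t-1}$ minimizes $w$.
We walk from $B_t$ to $B_{t-1}$ by single exchanges without increasing $w$.
At a base $B \neq B_{t-1}$ pick any $e \in B \setminus B_{t-1}$.
The Exchange Assumption gives $e' \in B_{t-1} \setminus B$ such that
$$
w(B-e+e')+w(B_{t-1}+e-e') \leq w(B)+w(B_{t-1}) \ .
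$$
By the minimality of $B_{t-1}$ we get $w(B-e+e') \leq w(B)$.
We find such an $e'$ by trying all candidates, and move to $B-e+e'$.
The walk has at most $n$ steps, and by (\ref{e:h}) every base $B$ on it has $w(B) \leq w(B_t) \leq b+h_t$.

Let $B''$ be the first base on the walk with cost at most $b$, and let $B'$ be its predecessor.
Since $c(B')>b$, we have $p(B') < h_t/L_{t-1}=2h_t/L_t \leq \nu(A)$.
One exchange increases $p$ by at most $f_{\max} \leq K$, so we can return $B''$.
\qed
\end{proof}

The algorithm runs the {\sc Greedy Algorithm} on $\nu$ and then applies Lemma~\ref{l:complete}.
By Lemma~\ref{l:super}, the functions $g_t=g(\cdot,L_t)$ form a {\sc Multi-Potential Covering} instance with $A^*=F(B^*)$,
and they can be evaluated by the oracle.
Theorem~\ref{t:greedy} and Lemma~\ref{l:bounds} give $f(A)+\nu(A) \leq TK$.
So the returned base has cost at most $b$ and weight at most
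$$
f(A)+\nu(A)+K \leq (2+\ln\theta+\ln(2s))K \leq \rho(\theta)K \ .
$$
This proves Theorem~\ref{t:main}.

\section{Uncapacitated facilities (Theorem~\ref{t:med})} \label{s:med}

Let $C$ be the set of clients. The standard LP relaxation of {\WM} minimizes $\sum_{i,j} d_{ij}x_{ij}$ subject to
$$
\sum_i x_{ij}=1 \ \ (j \in C) \ , \qquad 0 \leq x_{ij} \leq y_i \ , \qquad \sum_i f_iy_i \leq K \ ,
$$
where $x_{ij}$ is present only if $d_{ij}<\infty$. Fix a feasible solution $(x,y)$.
This time we set aside for each client its fractional distance $q_j=\sum_i d_{ij}x_{ij}$,
and keep track only of the deviations $\delta_{ij}=d_{ij}-q_j$. Note that
\begin{equation} \label{e:zero}
\sum_i x_{ij}\delta_{ij}=0 \qquad \mbox{for all } j \in C \ .
\end{equation}

A {\bf star} $S$ is a non-empty set of clients together with a facility $i(S)$, and we write $f_S=f_{i(S)}$.
For each facility $i$ take the distinct non-empty level sets $\{j:x_{ij} \geq r\}$, $0<r \leq y_i$.
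Give each such star $S$ a mass $z_S>0$ equal to the length of its interval of values $r$.
The stars of facility $i$ have total mass at most $y_i$, and those that contain $j$ have total mass $x_{ij}$.
For $U \subseteq C$ define
$$
\Phi(U)=\sum_S z_Sf_S\,H(|S \cap U|) \ , \qquad
\Lambda(U)=\sum_{j \in U}\sum_i x_{ij}|\delta_{ij}| \ .
$$
We call $\Lambda(U)$ the {\bf fluctuation} of $U$. Theorem~\ref{t:med} will follow from the next statement.

\begin{lemma} \label{l:round}
Suppose that $f_{\max} \leq \eps^4K$ for a rational $0<\eps \leq 1$.
Then one can find in polynomial time a set of facilities of cost at most $\sum_j q_j$ and weight at most $\Phi(C)+5\eps K$.
\end{lemma}

The algorithm has three phases. The first builds up savings, the second assigns the remaining clients with a small excess,
and the third reduces the excess until the savings cover it.

\paragraph{Phase 1: saving.}
Let $U$ be the set of unassigned clients, initially $C$, and let $\sav_i(U)=\sum_{j \in U}(q_j-d_{ij})^+$.
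While the opened weight is less than $\eps K$ and some $\sav_i(U)$ is positive,
choose among these facilities one that maximizes $\sav_i(U)/f_i$, a quotient that is infinite if $f_i=0$.
Open it, and assign to it all $j \in U$ with $d_{ij}<q_j$.
Let $U_1$ be the final set $U$.
Let $P$ be the largest of these quotients for $U_1$, and let $P=0$ if all $\sav_i(U_1)$ vanish.

\begin{lemma} \label{l:save}
Phase 1 opens weight at most $\eps K+f_{\max}$, and $P$ is finite.
The clients in $C \setminus U_1$ have total distance at most $\sum_{j \in C \setminus U_1}q_j-\eps KP$.
Furthermore, $\Lambda(U_1) \leq 2PK$.
\end{lemma}
\begin{proof}
The weight bound is immediate. The quotients only decrease as $U$ shrinks,
so every opened facility had quotient at least $P$ when it was chosen.
If $P>0$, then the opened weight reached $\eps K$.
In this case the last facility has positive weight, so $P$ is finite, and the total saving is at least $\eps KP$.
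Finally, by (\ref{e:zero}),
$$
\Lambda(U_1)=2\sum_{j \in U_1}\sum_i x_{ij}(q_j-d_{ij})^+ \leq 2\sum_i y_i\,\sav_i(U_1) \leq 2P\sum_i f_iy_i \leq 2PK \ .
$$
\qed
\end{proof}

Assume for now that $P>0$; we return to the easy case $P=0$ below.

\paragraph{Phase 2: rounding.}
Let $\lambda=\eps^3PK$. Given the current set $U \subseteq U_1$,
we split $S \cap U$ into non-empty {\bf pieces}, for every star $S$.
Each piece $Q$ has a facility, whose weight we denote by $f_Q$, a mass $z_Q=z_S$, and an {\bf excess} $\exc(Q)$.
Let $i=i(S)$.
\begin{itemize}
\item[$\bullet$]
A client $j$ with $\delta_{ij}>\lambda$ forms a piece by itself.
Its facility is the one nearest to $j$, and its excess is $0$.
\item[$\bullet$]
The other clients are scanned in any order, and the current piece is closed as soon as its sum of $\delta_{ij}^+$ exceeds $\lambda$.
The leftover clients, if any, form one last piece.
These pieces have facility $i$ and excess $\exc(Q)=\sum_{j \in Q}\delta_{ij}$.
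\end{itemize}
The nearest facility is at distance at most $q_j$.
So in both cases, assigning $Q$ to its facility costs at most $\sum_{j \in Q}q_j+\exc(Q)$.

\begin{lemma} \label{l:pieces}
For every $j \in U$, the pieces that contain $j$ have total mass $1$. Moreover, with $\Lambda=\Lambda(U)$,
$$
\sum_Q z_Qf_Q \leq \sum_{S \cap U \neq \emptyset} z_Sf_S+\frac{\eps\Lambda}{2P} \ , \quad
\sum_Q z_Q\,\exc(Q) \leq 0 \ , \quad
\sum_Q z_Q\,\exc(Q)^2 \leq 2\lambda\Lambda \ .
$$
\end{lemma}
\begin{proof}
The first claim holds because $\sum_i x_{ij}=1$.
In every piece of $S$, except for the leftover one, the numbers $\delta_{i(S)j}^+$ sum to more than $\lambda$.
By (\ref{e:zero}), $\sum_{j \in U}\sum_i x_{ij}\delta_{ij}^+=\Lambda/2$,
so these pieces have total mass at most $\Lambda/(2\lambda)$.
The first inequality follows, since $f_{\max}/\lambda \leq \eps/P$.

The sum in the second inequality is obtained from $\sum_{j \in U}\sum_i x_{ij}\delta_{ij}=0$ by omitting some positive terms.

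For the third inequality, note that $\exc(Q) \leq 2\lambda$ by construction, and that
$\exc(Q) \geq -\sav_{i(S)}(U_1) \geq -Pf_{\max} \geq -\lambda$.
Also $\sum_Q z_Q|\exc(Q)| \leq \Lambda$.
\qed
\end{proof}

A step of Phase 2 selects a piece $Q$, opens its facility, assigns $Q$ to it, and removes $Q$ from $U$.
The pieces are then recomputed.
Let $\tau$ and $N$ be the sums of $f_Q$ and of $\exc(Q)$ over the pieces selected so far.
The quantity that we control is the payment $\tau$ plus a potential with three terms:
$$
\Psi=\tau+\Phi(U)+\frac{(N^+)^2}{4\eps^2P^2K}+\frac{\eps}{P}\,\Lambda(U) \ .
$$
The term $\Phi(U)$ pays for assigning $U$, and the quadratic term will pay for Phase~3.
The last term pays for the additional pieces and for the growth of the quadratic term.

\begin{lemma} \label{l:step}
If $U \neq \emptyset$, then some piece can be selected without increasing $\Psi$.
\end{lemma}
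\begin{proof}
For each term of $\Psi$, we multiply the change caused by selecting $Q$ by $z_Q$ and sum over all pieces.
We use Lemma~\ref{l:pieces} throughout.
\begin{itemize}
\item[$\bullet$]
The term $\tau$ contributes at most $\sum_{S \cap U \neq \emptyset}z_Sf_S+\eps\Lambda/(2P)$.
\item[$\bullet$]
If $m=|S \cap U| \geq 1$, then selecting $Q$ decreases $H(|S \cap U|)$ by at least $|Q \cap S|/m$,
and $\sum_Q z_Q|Q \cap S|=m$.
So $\Phi$ contributes at most $-\sum_{S \cap U \neq \emptyset}z_Sf_S$.
\item[$\bullet$]
For any real $r$ we have $((N+r)^+)^2 \leq (N^++r)^2=(N^+)^2+2N^+r+r^2$.
So the quadratic term contributes at most $2\lambda\Lambda/(4\eps^2P^2K)=\eps\Lambda/(2P)$.
\item[$\bullet$]
The fluctuation is additive over clients, so the last term contributes exactly $-\eps\Lambda/P$.
\end{itemize}
The total is at most $0$. The masses are positive, and the lemma follows.
\qed
\end{proof}

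Phase 2 selects such pieces until $U$ is empty, which takes at most $n$ steps.
By Lemma~\ref{l:save}, initially $\Psi \leq \Phi(C)+2\eps K$. Hence at the end
\begin{equation} \label{e:end}
\tau+\frac{(N^+)^2}{4\eps^2P^2K} \leq \Phi(C)+2\eps K \ .
\end{equation}

\paragraph{Phase 3: repairing.}
For $j \in U_1$ let $a_j$ be the distance from $j$ to its current facility, and let $X=\sum_{j \in U_1}(a_j-q_j)$.
Initially $X \leq N$.
Opening facility $i$ and moving to it the clients of $U_1$ that prefer it decreases $X$ by $r_i=\sum_{j \in U_1}(a_j-d_{ij})^+$.
As long as $X>\eps KP$, we have
$$
\sum_i y_ir_i \geq \sum_{j \in U_1}\sum_i x_{ij}(a_j-d_{ij})=X>\eps P\sum_i f_iy_i \ .
$$
So some facility has $r_i>\eps Pf_i$, and we open it.
No facility is chosen twice in this phase, and it ends with $X \leq \eps KP$.
Before the last step $X$ still exceeds $\eps KP$.
Thus the facilities opened in this phase, other than the last one, have weight at most
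$$
\frac{(N-\eps KP)^+}{\eps P} \leq \frac{(N^+)^2}{4\eps^2P^2K} \ ,
$$
where we used the inequality $(N-r)^+ \leq (N^+)^2/(4r)$ for $r>0$.

\medskip

We can now finish the proof of Lemma~\ref{l:round}.
The final excess $X \leq \eps KP$ is covered by the savings of Lemma~\ref{l:save}, so the cost is at most $\sum_j q_j$.
By Lemma~\ref{l:save} and (\ref{e:end}), the total weight is at most
$$
(\eps K+f_{\max})+(\Phi(C)+2\eps K)+f_{\max} \leq \Phi(C)+5\eps K \ .
$$
If $P=0$, then $\Lambda(U_1)=0$, so $d_{ij}=q_j$ whenever $j \in U_1$ and $x_{ij}>0$.
In this case we take the non-empty sets $S \cap U$ as the pieces and use $\Psi=\tau+\Phi(U)$.
The first two items in the proof of Lemma~\ref{l:step} apply with no fluctuation term.
No excess arises, and Phase 3 is not needed. Lemma~\ref{l:round} is proved.

\medskip

It remains to deduce Theorem~\ref{t:med}. We may assume that $\eps \leq 1$ is rational, and we rescale it by $5$ at the end.

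For {\WM}, fix a set $A^*$ of weight at most $K$ and cost at most $b$.
It has fewer than $\eps^{-4}$ facilities of weight above $\eps^4K$, and we guess the set $G$ of these facilities by enumeration.
Delete all other facilities of weight above $\eps^4K$, and reset the weights in $G$ to $0$.
Let $(x,y)$ be optimal for the LP with the stronger constraint $\sum_i f_iy_i \leq K-f(G)$,
where $f(G)$ is the original weight of $G$.
Then $\sum_j q_j \leq b$ and $\Phi(C) \leq H(\Delta)(K-f(G))$.
Lemma~\ref{l:round} gives a set of cost at most $b$ whose original weight is at most
$$
f(G)+H(\Delta)(K-f(G))+5\eps K \leq (H(\Delta)+5\eps)K \ .
$$

For {\KM}, let $(x,y)$ be an optimal LP solution. Then $\sum_S z_S \leq k$ and $\sum_S z_S|S|=n$.
The function $H$ is concave and $H(0)=0$, so Jensen's inequality gives $\Phi(C) \leq kH(n/k)$.
If $k \geq \eps^{-4}$, then Lemma~\ref{l:round} gives ratio $H(n/k)+5\eps$.
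For smaller $k$ we find an optimal solution by enumeration.
Finally, applying Lemma~\ref{l:round} with $\eps=1/\lfloor k^{1/4} \rfloor$ gives at most $kH(n/k)+O(k^{3/4})$ facilities
of cost at most the LP value. All parts of Theorem~\ref{t:med} are now established.

\begin{thebibliography}{99}

\bibitem{BKP}
J.~Bar-Ilan, G.~Kortsarz, and D.~Peleg.
Generalized submodular cover problems and applications.
{\em Theoretical Computer Science}, 250, 2001.

\bibitem{CKNY}
M.~Chrobak, C.~Kenyon, J.~Noga, and N.~E. Young.
Incremental medians via online bidding.
{\em Algorithmica}, 50, 2008.

\bibitem{DW}
A.~W.~M. Dress and W.~Wenzel.
Valuated matroids.
{\em Advances in Mathematics}, 93, 1992.

\bibitem{GLL}
A.~Gupta, E.~Lee, and J.~Li.
A local search-based approach for set covering.
arXiv:2211.04444, 2022.

\bibitem{KMGG}
A.~Krause, H.~B. McMahan, C.~Guestrin, and A.~Gupta.
Robust submodular observation selection.
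{\em Journal of Machine Learning Research}, 9, 2008.

\bibitem{LV}
J.-H. Lin and J.~S. Vitter.
$\eps$-approximations with minimum packing constraint violation.
In {\em STOC}, 1992.

\bibitem{Mu}
K.~Murota.
{\em Discrete Convex Analysis}. SIAM, 2003.

\bibitem{NS}
Z.~Nutov and E.~Shalom.
Approximating activation edge-cover and facility location problems.
arXiv:1812.09880, 2018.

\bibitem{RG}
R.~Ravi and M.~X. Goemans.
The constrained minimum spanning tree problem.
In {\em SWAT}, 1996.

\bibitem{RZ}
G.~Robins and A.~Zelikovsky.
Tighter bounds for graph Steiner tree approximation.
{\em SIAM Journal on Discrete Mathematics}, 19, 2005.

\bibitem{Tr}
L.~Trevisan.
Non-approximability results for optimization problems on bounded degree instances.
In {\em STOC}, 2001.

\bibitem{Wo}
L.~A. Wolsey.
An analysis of the greedy algorithm for the submodular set covering problem.
{\em Combinatorica}, 2, 1982.

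\bibitem{Y00}
N.~E. Young.
$K$-medians, facility location, and the Chernoff-Wald bound.
In {\em SODA}, 2000.

\bibitem{Y25}
N.~E. Young.
An improved approximation algorithm for $k$-Median.
arXiv preprint, 2025.

\end{thebibliography}

\end{document}
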